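\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,hyperref,tikz-cd,palatino}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wmlt}{\mathrm{wmlt}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Sharp inertial lower bounds for graphs with independence number two and for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The inertia bound of a graph $G$ is the least number $n_{\ge0}(G)$ of non-negative eigenvalues of a Hermitian weighted adjacency matrix of $G$. It is an upper bound for the independence number $\alpha(G)$, and Kwan and Wigderson conjectured that it can be arbitrarily large when $\alpha(G)=2$. This is now known, with a best lower bound of order $n^{1/3}$ for graphs on $n$ vertices. We prove that the maximum has order exactly $\sqrt{n/\log n}$. We also prove that for binomial random graphs of every density the inertia bound is within a constant factor of the clique cover number.

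As consequences we determine the order of the orthogonal rank and of the weak maximum likelihood threshold, both for extremal triangle-free graphs and for sparse random graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on a set $V$ of $n$ vertices. We write $\overline{G}$ for its complement, $\alpha(G)$ for its independence number, $\omega(G)$ for its clique number, $\chi(G)$ for its chromatic number and $\vartheta(G)$ for its Lov\'asz number. A \emph{pair} is a two-element subset of $V$, and we identify a graph with its set of edges. The binomial random graph is $G(n,p)$, and logarithms without a subscript are natural.

A \emph{weighted adjacency matrix} of $G$ is a Hermitian matrix $A=(a_{uv})$ with $a_{uv}=0$ whenever $u=v$ or $uv\notin G$. Its inertia $(n^+,n^0,n^-)$ counts its positive, zero and negative eigenvalues. Every Hermitian matrix $M$ can be written uniquely as $M_+-M_-$ with $M_+,M_-\succeq0$ and $M_+M_-=0$. The Frobenius norm is $\|M\|_F$.

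\begin{dfn}[Inertia bound $n_{\ge0}(G)$]
The inertia bound $n_{\ge0}(G)$ is the minimum of $n^++n^0$ over all weighted adjacency matrices of $G$. For a graph $H$ we put
\[
\nu(H)=n_{\ge0}(\overline{H}).
\]
Thus $\nu(H)$ is a minimum over Hermitian matrices that vanish on the diagonal and on the edges of $H$. It is at least $1$, and it does not decrease when edges are added to $H$.
\end{dfn}

\begin{dfn}[Orthogonal rank $\xi(H)$]
The orthogonal rank $\xi(H)$ is the least $d$ for which the vertices can be assigned unit vectors in $\C^d$ so that adjacent vertices receive orthogonal vectors.
\end{dfn}

\begin{dfn}[Weak maximum likelihood threshold $\wmlt(H)$]
The weak maximum likelihood threshold $\wmlt(H)$ is the least rank of a real positive semidefinite matrix that agrees with some positive definite matrix on the diagonal and on the edges of $H$.
\end{dfn}

The last parameter is the number of observations needed for the maximum likelihood estimate in the Gaussian graphical model of $H$ to exist with positive probability; see Gross and Sullivant \cite{gross18}.

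\section{The inertia bound among other graph parameters}\label{sec:hierarchy}

Let $H=\overline{G}$. The parameters above are ordered as follows, where an arrow means ``is at most''.
\begin{equation}\label{eq:chain}
\begin{tikzcd}[row sep=small]
 & & \xi(H) \ar[rd] & \\
\alpha(G)=\omega(H) \ar[r] & n_{\ge0}(G)=\nu(H) \ar[ru] \ar[rd] & & \chi(H)\\
 & & \wmlt(H) \ar[ru] &
\end{tikzcd}
\end{equation}
The first arrow is due to Cvetkovi\'c \cite{cvetkovic71} and to Calderbank and Frankl \cite{calderbank92}. For the two middle arrows, suppose that $\Sigma_0\succeq0$ and $\Sigma\succ0$ agree on the diagonal and on $H$. Then $\Sigma_0-\Sigma$ is a weighted adjacency matrix of $G$ that is negative definite on $\ker\Sigma_0$, so $\nu(H)\le\rank(\Sigma_0)$. For the orthogonal rank, take $\Sigma_0$ to be the Gram matrix of the vectors and $\Sigma=I$. The last two arrows follow by assigning a standard basis vector to each colour class.

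Godsil asked whether $n_{\ge0}(G)=\alpha(G)$ for every graph, and Sinkovic \cite{sinkovic18} showed that the answer is no. Wocjan and Elphick \cite{wocjan19} bounded the projective rank $\xi_f(G)$ from below by the inertia, which gives $n_{\ge0}(G)\ge n/\xi_f(G)$. Kwan and Wigderson \cite{kwan24} exhibited large gaps and made two conjectures: that $n_{\ge0}(G(n,1/2))=\Omega(n/\log n)$ with high probability, and that $n_{\ge0}(G)$ is unbounded on graphs with $\alpha(G)=2$. Chen and Zhang \cite{chen26} have recently proved the first.

The second conjecture was proved by Tang, Zhang and Elphick \cite{tang25}, who found graphs with $\alpha(G)=2$ and $n_{\ge0}(G)=\Omega(n^{1/9})$. Chen and Zhang \cite{chen26} asked how large the gap can be for bounded independence number, and improved this to $\Omega(n^{1/3})$. Both proofs rest on an eigenvalue ratio of Hoffman type for Alon's triangle-free graphs \cite{alon94}. Such a ratio is at most $\vartheta(G)$, and $\vartheta(G)=O(n^{1/3})$ when $\alpha(G)=2$ \cite{kashin81}, so that route goes no further. Our main result determines the true order.

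\begin{thm}[Inertia bound for independence number two]\label{thm:two}
There are absolute constants $c,c'>0$ such that, for all sufficiently large $n$,
\[
c\sqrt{\frac{n}{\log n}}\;\le\;\max\big\{n_{\ge0}(G):|V|=n,\ \alpha(G)=2\big\}\;\le\;c'\sqrt{\frac{n}{\log n}}\,.
\]
\end{thm}

The upper bound follows from (\ref{eq:chain}), because a triangle-free graph has chromatic number $O(\sqrt{n/\log n})$ \cite{ajtai80,davies22}. The lower bound strengthens Kim's theorem \cite{kim95} that this chromatic number is attained. The same method gives two further results.

\begin{thm}[Inertia bound for random graphs]\label{thm:random}
Let $p=p(n)\in(0,1)$ and suppose that $x=n\log(1/p)\ge3$. For $G\sim G(n,p)$, with probability $1-o(1)$, both $n_{\ge0}(G)$ and $\chi(\overline{G})$ lie between two absolute positive multiples of
\[
\min\left(n,\frac{x}{\log x}\right).
\]
\end{thm}

\begin{thm}[Inertia bound for bounded independence number]\label{thm:bounded}
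For every $k\ge2$ there is $c_k>0$ such that, for all sufficiently large $n$, some graph $G$ on $n$ vertices has $\alpha(G)\le k$ and
\[
n_{\ge0}(G)\ge c_k\,\frac{n^{1-2/(k+2)}}{\log n}\,.
\]
\end{thm}

Chen and Zhang state Theorem~\ref{thm:random} for fixed $p$. With the constants tracked, their proof gives the lower bound $\Omega(\min(n,x/\log n))$. The new range is therefore $x=n^{o(1)}$, which includes complements of bounded average degree. Theorem~\ref{thm:bounded} improves the exponent $1-O(\log\log k/\log k)$ of \cite[Proposition~1.5]{tang25}.

\begin{rem}
Our proof resembles in part the argument of Wocjan and Elphick \cite{wocjan19}. They write $A=B-C$ with $B,C\succeq0$, conjugate by diagonal matrices and compress by a spectral projector. Whatever annihilates $A$ cannot distinguish $B$ from $C$, and this forces $\rank(B)$ to be large. Their annihilator comes from an orthogonal or projective representation of $G$. When $\alpha(G)=2$ such a representation yields only $n_{\ge0}(G)\ge2$ \cite[Proposition~1.6]{tang25}. We use the individual edges of $\overline{G}$ as annihilators instead, and impose the equations $B_{uv}=C_{uv}$ one at a time.
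\end{rem}

\begin{rem}
Lemmas~\ref{lem:balance} and~\ref{lem:potential}, and the plan of charging successive constraints to a log-determinant potential, are due to Chen and Zhang \cite{chen26}. In their union bound each constraint costs about $\log n$. We reduce the cost to about $\log(1/\delta)$ at the scale where a proportion $\delta$ of the entries is large. We then construct a random triangle-free graph that can pay this price at every scale.
\end{rem}

\section{Proof of an inertial lower bound for scattered random graphs}\label{sec:criterion}

All three theorems follow from one criterion. Let $0<\rho\le1$ and put
\[
J=\lfloor\log_4(\rho n)\rfloor,\qquad s_j=\lceil4^{-j}n^2\rceil,\qquad \Delta_j=\lceil2^{-j}n\rceil\qquad(10\le j\le J).
\]
Since $4^j\le\rho n\le n$, we have
\begin{equation}\label{eq:sizes}
\rho s_j\ge n,\qquad s_j\le2\cdot4^{-j}n^2,\qquad\Delta_j\le2^{1-j}n .
\end{equation}
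A \emph{$j$-set} is a set of exactly $s_j$ pairs, with no vertex in more than $\Delta_j$ of them.

\begin{dfn}[Scattered random graph]\label{def:scattered}
Let $0<c_0\le1$. A random graph $H$ on $V$ is $(\rho,c_0)$-scattered on an event $\mathcal{G}$ if it has random subgraphs $H_{10},\ldots,H_J$ with the following property. Let $S$ be a $j$-set, and let $T_j,\ldots,T_J$ be sets of pairs, disjoint from $S$ and from each other, with $\sum_i|T_i|\le c_0\rho s_j$. Then
\begin{equation}\label{eq:scattered}
\Pr\big(\mathcal{G},\ S\cap H_j=\emptyset,\ T_i\subseteq H_i\mbox{ for } j\le i\le J\big)\le e^{-c_0j\rho s_j}\prod_{i=j}^J(2^i\rho)^{|T_i|}.
\end{equation}
\end{dfn}

\begin{thm}[Inertial lower bound for scattered graphs]\label{thm:criterion}
For every $c_0$ there are $c>0$ and $n_0$ such that, if $n\ge n_0$ and $H$ is $(\rho,c_0)$-scattered on $\mathcal{G}$, then
\[
\Pr\big(\mathcal{G},\ \nu(H)<c\rho n\big)\le e^{-c_0n}.
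\]
\end{thm}

We prepare the proof with three lemmas. The first two show that a small value of $\nu(H)$ produces a matrix that vanishes on $H$ and has large Frobenius norm.

\begin{lem}\label{lem:balance}
For every graph $H$ there is a real symmetric matrix $M$, vanishing on the edges of $H$, such that $B=M_+$ and $C=M_-$ satisfy
\[
\rank(B)\le2\nu(H),\qquad B_{uu}=1,\qquad C_{uu}\le1\qquad(u\in V).
\]
\end{lem}
\begin{proof}
Let $A$ attain $\nu(H)$, so that $A$ is negative definite on a subspace $W$ of codimension $\nu(H)$. The real matrix $A+\overline{A}$ is negative definite on $W\cap\overline{W}$. Hence, for small $a>0$, the matrix $M_0=A+\overline{A}+aI$ has at most $2\nu(H)$ positive eigenvalues.

Minimise $\tr\,(DM_0D)_+$ over positive diagonal matrices $D$ of determinant $1$. This trace is at least $\tr(DM_0D)=a\,\tr(D^2)$, so the minimum is attained. Let $M=DM_0D=B-C$ be a minimiser. Sylvester's law of inertia gives the bound on $\rank(B)$, and $B_{uu}\ge M_{uu}>0$.

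Let $g$ be the geometric mean of the $B_{uu}$, and let $F$ be the diagonal matrix with entries $(g/B_{uu})^{1/2}$. Let $P$ project onto the positive eigenspaces of $FMF$. Then
\[
(FMF)_+=PFBFP-PFCFP\preceq PFBFP .
\]
Since $\det F=1$, minimality gives $\tr B\le\tr(FBF)=ng$. By the inequality of arithmetic and geometric means, every $B_{uu}$ equals $g$. Now divide $M$ by $g$. Finally, $C_{uu}=B_{uu}-M_{uu}\le1$.
\end{proof}

\begin{lem}\label{lem:mass}
Let $M$ be as in Lemma~\ref{lem:balance}, and let $U\subseteq V$ omit at most $n/64$ vertices. Then
\[
\sum_{u,v\in U}M_{uv}^2\ge\frac{n^2}{8\nu(H)}\,.
\]
\end{lem}
\begin{proof}
Let $P^+$ project onto the range of $B$, let $\Pi$ be the diagonal projector onto $U$, and put $\Pi'=I-\Pi$. We have $\tr(P^+M)=\tr B=n$ and $M-\Pi M\Pi=\Pi'M+\Pi M\Pi'$. For $N\in\{B,C\}$, the Cauchy--Schwarz inequality bounds both $|\tr(P^+\Pi'N)|$ and $|\tr(P^+\Pi N\Pi')|$ by
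\[
\|\Pi'N^{1/2}\|_F\,\|N^{1/2}\|_F\le\sqrt{n/64}\,\sqrt{n}=n/8 .
\]
Therefore $n/2\le\tr(P^+\Pi M\Pi)\le\sqrt{2\nu(H)}\,\|\Pi M\Pi\|_F$.
\end{proof}

Let $\mathcal{K}$ be the compact convex set of all $X=(X',X'')$, where $X'$ and $X''$ are real positive semidefinite $n\times n$ matrices with diagonal entries at most $1$. Note that $(B,C)\in\mathcal{K}$. For a pair $e=uv$ put $X_e=X'_{uv}-X''_{uv}$, so that $|X_e|\le2$. Define
\[
\Phi(X)=\log\det(I+X')+\log\det(I+X'').
\]
This function is strictly concave, and $0\le\Phi\le2n$ on $\mathcal{K}$ by Hadamard's inequality. Its use for learning matrix entries goes back to Christiano \cite{christiano14}.

\begin{lem}\label{lem:potential}
Suppose that $X$ maximises $\Phi$ on a closed convex set $\mathcal{L}\subseteq\mathcal{K}$. Then, for every $Y\in\mathcal{L}$ and every pair $e$,
\[
\Phi(X)-\Phi(Y)\ge(X_e-Y_e)^2/16 .
\]
\end{lem}
\begin{proof}
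Let $Z=X+t(Y-X)$ for $0\le t\le1$. Put $W'=(I+Z')^{-1/2}(Y'-X')(I+Z')^{-1/2}$, and define $W''$ likewise. The second derivative of $\Phi(Z)$ in $t$ is $-\|W'\|_F^2-\|W''\|_F^2$. The columns of $(I+Z')^{1/2}$ have norm at most $\sqrt2$, so every entry of $Y'-X'$ has modulus at most $2\|W'\|_F$. The same holds for $Y''-X''$ and $W''$. Hence the second derivative is at most $-(X_e-Y_e)^2/8$. The first derivative at $t=0$ is at most $0$, and integrating twice completes the proof.
\end{proof}

\subsection{A procedure that approximates $M$}

We begin the proof of Theorem~\ref{thm:criterion}. If $J<10$ then $\rho n<4^{10}$, and the theorem holds because $\nu(H)\ge1$. So assume that $J\ge10$. Fix $0<\gamma<1$ such that
\begin{equation}\label{eq:gamma}
8\gamma\Lambda\le c_0/2,\qquad\mbox{where }\Lambda=4+\log(1/\gamma),
\end{equation}
and put $m_j=\lceil\gamma\rho s_j\rceil$. For every graph $H$ on $V$ fix one matrix $M=B-C$ as in Lemma~\ref{lem:balance}.

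For each $j$, examine the pairs in order of decreasing $|M_e|$. Accept a pair unless one of its vertices is \emph{saturated}, meaning that it already lies in $\Delta_j$ accepted pairs. Stop when $2s_j$ pairs have been accepted, and call the resulting set $S_j^*$. At most $4s_j/\Delta_j\le2^{3-j}n$ vertices become saturated. The target of $2s_j$ pairs is reached, since otherwise all pairs of unsaturated vertices would have been accepted, and these vertices would be saturated after all.

Let $\eta_j$ be the least value of $|M_e|$ on $S_j^*$, and let $\theta_j=\lfloor n\eta_j\rfloor/n$. Let $U$ be the set of vertices that are not saturated for any $j$. It omits at most $\sum_{j\ge10}2^{3-j}n=n/64$ vertices.

Every pair $e\subseteq U$ with $|M_e|>\eta_j$ belongs to $S_j^*$, so there are at most $2s_j$ such pairs. List the pairs in $U$ by decreasing $|M_e|$. Using $|M_e|\le2$, $s_J\le8n/\rho$ and $s_{j-1}\le4s_j$, we obtain
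\begin{equation}\label{eq:layers}
\sum_{e\subseteq U}M_e^2\;\le\;8s_J+\sum_{j=11}^J2s_{j-1}\eta_j^2+n^2\eta_{10}^2\;\le\;\frac{64n}{\rho}+4^{10}\sum_{j=10}^Js_j\eta_j^2 .
\end{equation}

The following randomised procedure maintains a family of linear constraints on $\mathcal{K}$, all satisfied by $(B,C)$. Initially there are none. At every moment $X$ denotes the unique maximiser of $\Phi$ subject to the current constraints.

The procedure runs through the stages $j=J,J-1,\ldots,10$, skipping those with $\theta_j=0$. Stage $j$ builds a set $T_j$ and an ordered list $L_j$, both initially empty. During this stage a pair $e$ is called \emph{large} if $|X_e|\ge\theta_j/2$. The stage consists of $m_j$ steps, each of which applies the first applicable rule below.
\begin{enumerate}
\item[(a)] If some edge of $H_j$ is large, take the first such edge $e$ in a fixed order. Add $e$ to $T_j$ and impose $X_e=0$.
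\item[(b)] If more than $s_j$ pairs of $S_j^*$ are not large, choose one of them, $e$, uniformly at random. Append $e$ and the sign of $M_e$ to $L_j$. Impose $X_e\ge\theta_j$ or $X_e\le-\theta_j$, according to that sign.
\item[(c)] Otherwise the whole procedure stops and \emph{fails}.
\end{enumerate}

Rules (a) and (b) change $X_e$ by at least $\theta_j/2$. By Lemma~\ref{lem:potential}, each of them lowers $\Phi(X)$ by at least $\theta_j^2/64$. If the procedure does not fail, then
\[
\gamma\rho\sum_js_j\theta_j^2\le\sum_jm_j\theta_j^2\le128n .
\]
We also have $\eta_j^2\le2\theta_j^2+2/n^2$, $\sum_js_j\le n^2$ and $0\le M_{uu}\le1$. So (\ref{eq:layers}) gives
\[
\sum_{u,v\in U}M_{uv}^2\le Kn/\rho,
\]
where $K$ depends only on $\gamma$. Lemma~\ref{lem:mass} then gives $\nu(H)\ge\rho n/(8K)$. Put $c=1/(8K)$, decreased if necessary so that $c\le4^{-10}$. We have shown that \emph{the procedure fails whenever $\nu(H)<c\rho n$.}

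\subsection{The probability of failure}

It remains to bound the probability that $\mathcal{G}$ holds and the procedure fails. If it fails in stage $j$, its \emph{record} $R$ consists of $j$ and of the numbers $\theta_i$, the sets $T_i$ and the lists $L_i$ for $j\le i\le J$.

The record determines the constraints, hence $X$, hence the set of large pairs. The order in which the members of the sets $T_i$ were found plays no part in this. At the moment of failure at least $s_j$ pairs of $S_j^*$ are large, so the large pairs contain a $j$-set. Let $S(R)$ be the first such $j$-set in a fixed order. It depends only on $R$, and it is disjoint from $H_j$ because rule (a) did not apply.

A pair on which $X_e=0$ has been imposed is never large again. Thus the sets $T_i$ are disjoint from each other and from $S(R)$. For $n\ge1/\gamma$ we have $m_i\le2\gamma\rho s_i\le4\gamma\rho\,4^{-i}n^2$ by (\ref{eq:sizes}), and so
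\begin{equation}\label{eq:budget}
\sum_{i=j}^Ji\,m_i\le8\gamma j\rho s_j .
\end{equation}
In particular $\sum_i|T_i|\le8\gamma\rho s_j\le c_0\rho s_j$, and (\ref{eq:scattered}) applies.

Given $H$ and the graphs $H_i$, each use of rule (b) in stage $i$ selects a prescribed pair with probability at most $1/s_i$. Consequently every record $R$ from stage $j$ satisfies
\begin{equation}\label{eq:record}
\Pr(\mathcal{G},\mbox{ failure with record }R)\le e^{-c_0j\rho s_j}\prod_{i=j}^J(2^i\rho)^{|T_i|}\,s_i^{-|L_i|}.
\end{equation}

We sum this over $R$. There are at most $n^2$ signed pairs, so
\[
\sum_{L_i}s_i^{-|L_i|}\le\sum_{l=0}^{m_i}4^{il}\le2\cdot4^{im_i}.
\]
Since $2^i\rho n^2\le8^im_i/\gamma$, we also have
\[
\sum_{T_i}(2^i\rho)^{|T_i|}\le\sum_{l=0}^{m_i}\frac{(2^i\rho n^2)^l}{l!}\le\left(\frac{8^i}{\gamma}\right)^{m_i}\sum_{l=0}^{m_i}\frac{m_i^l}{l!}\le\left(\frac{8^ie}{\gamma}\right)^{m_i}.
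\]
The product of these two bounds is at most $\exp(\Lambda im_i)$. Each $\theta_i$ takes at most $2n+1$ values. By (\ref{eq:gamma}), (\ref{eq:budget}) and (\ref{eq:record}), the probability that $\mathcal{G}$ holds and the procedure fails is at most
\[
\sum_{j=10}^J(2n+1)^Je^{-c_0j\rho s_j/2}\le J(2n+1)^Je^{-5c_0n}\le e^{-c_0n}
\]
for large $n$, because $\rho s_j\ge n$ and $J\le\log n$. This proves Theorem~\ref{thm:criterion}. \qed

\begin{rem}
Two devices keep the cost of a step in stage $j$ down to $O(j)$. An edge found by rule (a) is paid for by the probability that it lies in $H_j$, as in the container method \cite{balogh15,saxton15}. A pair found by rule (b) is paid for by the large number of valid choices.
\end{rem}

\section{Proof of the lower bound for independence number two}\label{sec:trianglefree}

We construct a scattered triangle-free graph by a variant of the triangle-free process \cite{bohman09}. Extra random deletions make all pairs leave at the same rate, a device also used in the semi-random construction of Guo and Warnke \cite{guo20}. Throughout this section $n$ is large, and
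\[
\rho=\frac1{\sqrt{n\log n}},\qquad\eps=\frac1{100},\qquad t_j=\eps j,\qquad\tau=t_J,\qquad r=r(t)=\rho e^t .
\]
Since $4^J\le\sqrt n$, we have
\begin{equation}\label{eq:tau}
e^\tau\le n^{\eps/2},\qquad2n\rho^2(\tau+1)\le\eps .
\end{equation}

The process runs in continuous time $0\le t\le\tau$. Its state consists of a set $E$ of edges and a disjoint set $O$ of \emph{open} pairs. Initially $E$ is empty and every pair is open. Let $N(u)$ be the neighbourhood of $u$ in $E$. For a pair $e=uv$, with $w$ ranging over $V\setminus e$, define
\begin{align*}
X(e)&=\{w:uw\in O,\ vw\in O\},\\
Y(e)&=\{vw\in O:w\in N(u)\}\cup\{uw\in O:w\in N(v)\},\\
W_e&=r\,|Y(e)|+2r^2(\tau+1-t)\,|X(e)| .
\end{align*}
For open pairs $e$ and $f$, we have $f\in Y(e)$ if and only if $e\in Y(f)$. There are two kinds of transition.
\begin{itemize}
\item Each open pair $e$ is \emph{selected} at rate $r$. It then moves from $O$ to $E$, and all members of $Y(e)$ are removed from $O$.
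\item Each open pair $e$ is \emph{discarded} at rate $1-r(1+|Y(e)|)$. It is then removed from $O$.
\end{itemize}
Thus $E$ stays triangle-free, the two ends of an open pair have no common neighbour, and \emph{every open pair leaves $O$ at total rate exactly $1$}.

We freeze the process at the first time $\sigma$ at which one of the following conditions fails.
\begin{enumerate}
\item[(i)] $W_e<2\eps$ for every open pair $e$.
\item[(ii)] $|N(u)|\le6nr$ and $|N(u)\cap N(v)|\le e^{2t}\log n$ for all distinct vertices $u,v$.
\end{enumerate}
Before time $\sigma$, condition (i) gives $|Y(e)|\le2\eps/r$ for open $e$, so the discard rates are positive. Let $\mathcal{G}$ be the event that the process is not frozen in $[0,\tau]$. Put $H=E(\tau)$ and $H_j=E(t_j)$.

We realise the process as follows. Each pair $e$ has an independent alarm time $\beta_e$ with hazard rate $r(t)$, and $e$ is selected at time $\beta_e$ if it is then open. Discards are obtained by thinning further independent Poisson processes of rate $1$. Note that $\Pr(\beta_e\le t)\le r(t)$.

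For a function $f$ of the time and the state, let $\mathcal{D}f$ be $\partial f/\partial t$ plus the sum, over all transitions, of the rate times the change in $f$. We use the following standard consequence of Dynkin's formula. If $f\ge0$ and $\mathcal{D}f\le\kappa f$ before some stopping time, then $e^{-\kappa t}f$, stopped at that time, is a supermartingale.

\begin{lem}\label{lem:good}
The event $\mathcal{G}$ has probability $1-o(1)$.
\end{lem}
\begin{proof}
We first treat (ii). Let $l\le\tau$ be a non-negative integer. For $l\le t<l+1$, the graph $E(t)$ is contained in $\{e:\beta_e\le l+1\}$, a binomial random graph of density at most $\rho e^{l+1}$. By Chernoff's bound, a given degree of this graph exceeds $6nr(l)$ with probability $n^{-\omega(1)}$. A given codegree is binomial with mean at most $e^{2l+2}/\log n$, so it exceeds $e^{2l}\log n$ with probability at most $(e^3/\log^2n)^{\log n}$. A union bound shows that (ii) fails with probability $o(1)$.

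For (i), fix $e=uv$ and follow $W_e$ until $e$ leaves $O$ or time $\min(\sigma,\tau)$ is reached. Initially $W_e\le\eps$ by (\ref{eq:tau}).

Let $w\in X(e)$. No transition removes both $uw$ and $vw$. Indeed, suppose that selecting $g$ does so. If $g$ is $uw$ or $vw$, then $uv\in E$. If $g=uv$, then $vw\in E$. The only other possibility is $g=wz$ with $z\in N(u)\cap N(v)$. None of these can occur while $uv$, $uw$ and $vw$ are open.

Hence each member of $X(e)$ is lost at rate $2$, and each member of $Y(e)$ is lost at rate $1$. A member of $Y(e)$ is gained only when $uw$ or $vw$ is selected for some $w\in X(e)$, which happens at total rate $2r|X(e)|$. Writing $h=\tau+1-t\ge1$, we find
\[
\mathcal{D}W_e\le\Big(r|Y(e)|+(4r^2h-2r^2)|X(e)|\Big)-r|Y(e)|-4r^2h|X(e)|+2r^2|X(e)|=0 .
\]
The same count shows that the sum of the rates times the absolute changes in $W_e$ is at most $3W_e\le1$.

Next we bound the individual changes. Selecting a pair $g\ne e$ removes at most $1/r$ open pairs, and so at most $1/r$ members of $X(e)$. Now consider the members $vw$ of $Y(e)$, where $w\in N(u)$. If $g=vz$, such a member is removed only when $w=z$ or $w\in N(u)\cap N(z)$. If $v\notin g$, it is removed only when $w\in g$. The members $uw$ are treated symmetrically. By (ii), $Y(e)$ loses at most $2e^{2t}\log n+4$ members, and it gains at most one. By (\ref{eq:tau}), the change in $W_e$ has modulus at most $n^{-1/3}$. The same bound holds for a discard. Selecting $e$ itself has rate $r\le n^{-1/3}$ and decreases $W_e$ by at most $1$.

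It follows that the sum of the rates times the squared changes in $W_e$ is at most $2n^{-1/3}$. Take $\lambda=n^{1/8}$. Since $e^y\le1+y+y^2$ for $y\le1$, we obtain
\[
\mathcal{D}e^{\lambda W_e}\le2n^{-1/12}\,e^{\lambda W_e}.
\]
So $W_e$ reaches $2\eps$ with probability at most $\exp(-\eps\lambda+2n^{-1/12}\tau)$. A union bound over $e$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:hit}
The graph $H$ is $(\rho,1/400)$-scattered on $\mathcal{G}$.
\end{lem}
\begin{proof}
Fix $j$, $S$ and $T_j,\ldots,T_J$ as in Definition~\ref{def:scattered}. Put $s=s_j$ and $T=\bigcup_iT_i$. If $T_i\subseteq H_i$ for all $i$, then $\beta_e\le t_i$ for all $i$ and all $e\in T_i$. This has probability at most $\prod_i(2^i\rho)^{|T_i|}$, since $e^{t_i}\le2^i$. It therefore suffices to condition on arbitrary values of $\beta_e$ for $e\in T$, and to prove that
\begin{equation}\label{eq:miss}
\Pr\big(\mathcal{G},\ S\cap E(t_j)=\emptyset\big)\le e^{-t_j\rho s/4}.
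\end{equation}
After conditioning, pairs of $T$ can be selected only at prescribed times, and all other rates are unchanged. Away from those times, every open pair leaves $O$ at rate at most $1$.

For $t\le t_j$ define
\[
Q=e^t\,|S\cap O|,\qquad\zeta=\rho\,(t_j-t),\qquad Z=\mathbf{1}[S\cap E=\emptyset]\;e^{-\zeta Q}.
\]
Initially $Z=e^{-t_j\rho s}$, and at time $t_j$ it is the indicator of $S\cap E=\emptyset$.

Suppose that $Z>0$ and $t<\sigma$. The time derivative of $\log Z$ is $\rho Q-\zeta Q$. Pairs of $S$ are selected at total rate $r|S\cap O|=\rho Q$, and each such selection sends $Z$ to $0$. Any other transition that removes $z$ pairs from $S\cap O$ multiplies $Z$ by $\exp(\zeta e^tz)$. The sum of the rates times $e^tz$ over these transitions is at most $Q$. With $\psi(y)=e^y-1-y$, the linear terms cancel and leave
\begin{equation}\label{eq:drift}
\frac{\mathcal{D}Z}{Z}\le\sum_{g\in O}r\,\psi(\zeta e^tz_g)+s\,\psi(\zeta e^t),\qquad\mbox{where }z_g=|S\cap Y(g)| .
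\end{equation}
The sum accounts for selections and the last term for discards.

We have $\psi(y)\le y^2e^y$ for $y\ge0$. By (\ref{eq:tau}), the last term of (\ref{eq:drift}) is $O(s\rho^2\tau^2e^{2\tau})$, and so it is at most $\rho s/4$. By (i),
\begin{equation}\label{eq:jump}
\zeta e^tz_g\le\rho t_je^t\cdot\frac{2\eps}{r}=2\eps t_j .
\end{equation}

Let $S_u=\{v:uv\in S\}$. For $g=uw$ we have $z_g\le|S_u\cap N(w)|+|S_w\cap N(u)|$. Using (ii) and $|S_u|\le\Delta_j$, we obtain
\begin{align*}
\sum_gz_g^2&\le2\sum_u\sum_w|S_u\cap N(w)|^2=2\sum_u\sum_{v,v'\in S_u}|N(v)\cap N(v')|\\
&\le4s\big(6nr+\Delta_je^{2t}\log n\big)\le32\,s\,2^{-j}e^{2t}\rho^{-2}.
\end{align*}
The last step uses $\rho\le2^{-j}$, $\Delta_j\le2^{1-j}n$ and $n\log n=\rho^{-2}$. Together with (\ref{eq:jump}), this bounds the sum in (\ref{eq:drift}) by
\[
r\,e^{t_j}\zeta^2e^{2t}\sum_gz_g^2\le32\,t_j^2\,e^{6t_j}\,2^{-j}\rho s\le\rho s/4,
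\]
since $t_j=j/100$ and $j\ge10$. Hence $\mathcal{D}Z\le(\rho s/2)Z$ between the prescribed times.

By (\ref{eq:jump}), each prescribed selection multiplies $Z$ by at most $e^{2\eps t_j}$, and there are at most $|T|\le\rho s$ of them. So the expectation of $Z$ at time $\min(\sigma,t_j)$ is at most
\[
\exp\big(-t_j\rho s+t_j\rho s/2+2\eps t_j\rho s\big)\le e^{-t_j\rho s/4}.
\]
This proves (\ref{eq:miss}), and $t_j/4=j/400$.
\end{proof}

Theorem~\ref{thm:two} is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemmas~\ref{lem:good} and~\ref{lem:hit} and Theorem~\ref{thm:criterion}, with probability $1-o(1)$ the triangle-free graph $H$ satisfies $\nu(H)\ge c\rho n=c\sqrt{n/\log n}$. In particular $H$ has an edge, so $G=\overline{H}$ has $\alpha(G)=2$. The upper bound was explained in Section~\ref{sec:hierarchy}.
\end{proof}

\section{Proof of the bounds for random graphs and for bounded independence number}

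In this section $\mathcal{G}$ is the whole probability space.

\subsection{Proof of Theorem~\ref{thm:random}}
\begin{proof}
Let $H=\overline{G}$ and $\rho=\min(1,x/(n\log x))$. Then $J\le\log x$, so $J\rho\le\log(1/p)$. Give the pairs independent exponential times of rate $\rho$. We may take $H$ to consist of the pairs with time at most $\log(1/p)/\rho$, and $H_j$ of those with time at most $j$. A pair lies in $H_i$ with probability at most $i\rho$, and a $j$-set misses $H_j$ with probability $e^{-j\rho s_j}$. By independence, $H$ is $(\rho,1)$-scattered. Theorem~\ref{thm:criterion} gives $\nu(H)\ge c\min(n,x/\log x)$ with probability at least $1-e^{-n}$.

By (\ref{eq:chain}), it remains to show that $\chi(H)=O(x/\log x)$ with high probability. For $p\ge1/2$, the expected degree $d$ of $H$ has order $x$. The claim is then the bound $\chi(H)=O(1+d/\log(2+d))$ of Bollob\'as \cite{bollobas88} and {\L}uczak \cite{luczak91}.

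For $p<1/2$, colour $H$ greedily and put $K=\lceil2x/\log x\rceil$. Suppose that the first $K$ colour classes currently have sizes $n_1,\ldots,n_K$. By convexity, the next vertex has a neighbour in each of them with probability
\[
\prod_{i=1}^K(1-p^{n_i})\le\exp(-Kp^{n/K})\le\exp(-K/\sqrt{x}).
\]
This is $o(1/n)$ because $x\ge n\log2$, so $K$ colours suffice with high probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}
\begin{proof}
We use the deletion argument of Krivelevich \cite{krivelevich95}. Put
\[
b=\binom{k+1}{2},\qquad a=\frac1{4e^2b},\qquad q=a\,n^{-2/(k+2)},\qquad\rho=\frac{q}{\log n},\qquad c_0=\frac1{8b}.
\]
Then $n^{k-1}q^{b-1}\le a$. Give the pairs independent uniform labels in $[0,1]$. Let $\Gamma$ consist of the pairs with label at most $q$, and let $\Gamma_j\subseteq\Gamma$ consist of those with label at most $j\rho$. Obtain $H$ from $\Gamma$ by deleting the edges of a maximal family $\mathcal{F}$ of edge-disjoint copies of $K_{k+1}$. Then $\omega(H)\le k$. Put $H_j=H\cap\Gamma_j$.

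Fix $j$, $S$ and the sets $T_i$ as in Definition~\ref{def:scattered}. Put $\mu=j\rho s_j$ and $T=\bigcup_iT_i$. The probability that $T_i\subseteq\Gamma_i$ for all $i$ is $\prod_i(i\rho)^{|T_i|}$. Condition on the labels of $T$.

By Chernoff's bound, $|S\cap\Gamma_j|\ge\mu/2$ except with probability $e^{-\mu/8}$. If this holds and $S\cap H_j=\emptyset$, then at least $\mu/(2b)$ members of $\mathcal{F}$ contain a pair of $S\cap\Gamma_j$. At most $|T|\le\mu/(4b)$ members contain a pair of $T$. So $\Gamma\setminus T$ contains $l=\lceil\mu/(4b)\rceil$ edge-disjoint copies of $K_{k+1}$, each with a pair in $S\cap\Gamma_j$.

The expected number of copies of this kind is at most $\mu n^{k-1}q^{b-1}\le a\mu$, and edge-disjoint copies appear independently. Hence the probability that $l$ of them exist is at most $(a\mu)^l/l!\le e^{-l}$. For large $n$ we have $e^{-\mu/8}+e^{-l}\le e^{-c_0\mu}$. Thus $H$ is $(\rho,c_0)$-scattered, and Theorem~\ref{thm:criterion} shows that $G=\overline{H}$ has the required properties with high probability.
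\end{proof}

\section{Implications for the orthogonal rank and related parameters}

By (\ref{eq:chain}), every parameter between $\nu$ and $\chi$ has the orders of magnitude found in Theorems~\ref{thm:two} and~\ref{thm:random}.

\begin{itemize}
\item For \emph{triangle-free} graphs $H$ on $n$ vertices,
\[
\max_H\xi(H)=\Theta\left(\sqrt{n/\log n}\right),\qquad\max_H\wmlt(H)=\Theta\left(\sqrt{n/\log n}\right).
\]

\item The same holds for the \emph{minrank} of $\overline{H}$ over $\mathbb{R}$ or $\C$. This is the least rank of a matrix $N$ with unit diagonal and with $N_{uv}=N_{vu}=0$ for $uv\in H$. It is at most $\chi(H)$. It is at least $\nu(H)$, because $N+N^\dagger-2I$ is negative definite on $\ker N$. For these two fields this improves the lower bound $\Omega(\sqrt n/\log n)$ of Haviv \cite{haviv19} and Alon \emph{et al} \cite{alon20} to the optimal order.

\item For the \emph{sparse random} graph $H\sim G(n,d/n)$ with $3\le d\le n/2$, with high probability
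\[
\xi(H)=\Theta(d/\log d),\qquad\wmlt(H)=\Theta(d/\log d).
\]
For constant $d$, the Lov\'asz number gives only $\xi(H)=\Omega(\sqrt d)$ \cite{cojaoghlan05}, and the bound $\Omega(d/\log n)$ of \cite{alon20} is trivial.
\end{itemize}

\section{Conclusion}

We have shown that the inertia bound can be as weak as the clique cover number, up to a constant factor, in two settings: extremal graphs with independence number two, and random graphs of any density. Our proofs do not determine the leading constants.

For fixed $k\ge3$ a gap in the exponent remains. The Erd\H{o}s--Szekeres bound on Ramsey numbers gives $n_{\ge0}(G)\le\chi(\overline{G})=O(n^{1-1/k})$ when $\alpha(G)\le k$, whereas Theorem~\ref{thm:bounded} gives the exponent $1-2/(k+2)$. We conjecture that the maximum is $n^{1-1/k-o(1)}$. For $k=3$, the corresponding statement about the clique cover number follows from the theorem of Mattheus and Verstraete \cite{mattheus24}. We have not been able to apply Theorem~\ref{thm:criterion} to their graphs.

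\end{document}
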